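\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hr}{\mathscr{H}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\jA}{\langle A\rangle}
\newcommand{\BB}{\Bc\to\Bc^*}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Mourre's theory without the second commutator}
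\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be locally of class $\Cc^1(A)$ and satisfy a strict Mourre estimate.
We give a necessary and sufficient condition for the limiting absorption
principle (LAP) to hold in Besov spaces together with a uniform radiation
condition. It is a lower bound on the commutator of $H$ with the sign of $A$,
and it also yields continuous boundary values of the resolvent. It holds for
all operators that are locally of class $\Cc^{1,1}(A)$, and for some that are
nowhere locally of class $\Cc^1_{\rm u}(A)$. We also show that the commutators
of $H$ with functions of $A$ do not determine whether the LAP alone holds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Mourre's method \cite{m1} turns the positivity of a commutator $[H,iA]$ into
bounds on the resolvent of $H$ near the real axis. One commutator suffices to
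state the positivity, but the proofs ask for a second one, or for a Dini-type
substitute. Gol\'enia and Jecko \cite{gj1} found a proof that rests on a
Virial-like argument and uses two commutators, locally in energy. In this paper
we keep only the first commutator and determine what has to be added to it.

We begin with some notation. Let $H$ and $A$ be self-adjoint operators in a
complex Hilbert space $\Hr$, whose scalar product is linear on the right. We
write $R(z)=(H-z)^{-1}$ and $\jA=(1+A^2)^{1/2}$. Spectral projections are denoted
by $E_\Ic(H)$, $\un_{A\ge r}$, and so on. For a bounded operator $X$, put
\[
X(t)=e^{itA}Xe^{-itA},\qquad \omega_X(t)=\|X(t)+X(-t)-2X\|.
\]
Then $X\in\Cc^k(A)$ (resp.\ $\Cc^k_{\rm u}(A)$) means that $X(\cdot)$ is $\Cc^k$ in
the strong (resp.\ norm) topology, and $X\in\Cc^{1,1}(A)$ means that
$\int_0^1\omega_X(t)t^{-2}dt<\infty$. By \cite[Chapter~5]{abg},
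\[
\Cc^2(A)\subset\Cc^{1,1}(A)\subset\Cc^1_{\rm u}(A)\subset\Cc^1(A).
\]
The operator $H$ belongs to one of these classes if $R(i)$ does. It belongs to
it \emph{locally} on an open interval if $\varphi(H)$ does for every smooth
$\varphi$ with compact support in that interval. For $H\in\Cc^1(A)$, the
\emph{strict Mourre estimate} on a bounded open interval $\Ic$ reads
\begin{equation}\label{eq:mourre}
E_\Ic(H)[H,iA]E_\Ic(H)\ge cE_\Ic(H),\qquad c>0 .
\end{equation}
For a compact interval $\Ic'\subset\Ic$, let
$\Ic'_+=\{z:\re z\in\Ic',\ \im z>0\}$. The lower half-plane is reached by taking
adjoints. The main result of \cite{gj1}, Theorem~2.7 there, derives from the
strict Mourre estimate and local $\Cc^2(A)$ regularity the \emph{limiting
absorption principle} (LAP)
\begin{equation}\label{eq:laps}
\sup_{z\in\Ic'_+}\|\jA^{-s}R(z)\jA^{-s}\|<\infty,\qquad s>1/2 .
\end{equation}
A sharper form uses norms of Agmon--H\"ormander type \cite{ah}. With
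$\pi_0=\un_{|A|<1}$ and $\pi_j=\un_{2^{j-1}\le|A|<2^j}$ for $j\ge1$, set
\[
\|f\|_\Bc=\sum_{j\ge0}2^{j/2}\|\pi_jf\|,\qquad
\|u\|_*=\sup_{j\ge0}2^{-j/2}\|\pi_ju\| .
\]
These are the norms of a Besov space $\Bc\subset\Hr$ and of its dual $\Bc^*$. We
study the bound
\begin{equation}\label{eq:lap}
\sup_{z\in\Ic'_+}\|R(z)\|_{\BB}<\infty,
\end{equation}
which implies \eqref{eq:laps}, and the \emph{radiation condition}
\begin{equation}\label{eq:rad}
\lim_{r\to\infty}\ \sup_{z\in\Ic'_+}
\|\un_{A\le-r}\,R(z)\,\un_{A\ge r}\|_{\BB}=0 .
\end{equation}
The latter is a weak form of the propagation estimates of \cite{m2}.

Let us recall what is known under the strict Mourre estimate. Amrein, Boutet de
Monvel and Georgescu \cite[Theorem~7.4.1]{abg} obtained \eqref{eq:lap}, with
weak$^*$ continuous boundary values, for $H\in\Cc^{1,1}(A)$ with a spectral gap.
Sahbani \cite{s} removed the gap and localized the regularity, in a class
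smaller than $\Cc^{1,1}(A)$. Recently Kruse \cite{k} removed the gap for all
$H\in\Cc^{1,1}(A)$ by passing to unitary operators, for which see also
\cite{abc}. On the other hand, the LAP may fail in $\Cc^1_{\rm u}(A)$
\cite[Appendix~7.B]{abg}. The weighted theory of \cite{gj2}, which builds on
\cite{gj1,ge}, works with one commutator, but it assumes a weighted positivity
estimate in place of \eqref{eq:mourre}.

Our hypothesis concerns the sign of $A$. Let $P_+=\un_{A\ge0}$, $P_-=1-P_+$ and
$S=P_+-P_-$. The \emph{flux} of $w\in\Dc(H)$ through $A=0$ is
\[
\langle w,[H,iS]w\rangle:=2\im\langle Sw,Hw\rangle .
\]

\begin{definition}\label{d:flux}
The \emph{flux condition} holds on $\Ic$ if, for every compact interval
$\Ic'\subset\Ic$ and every $\delta>0$, there is $C_\delta\ge0$ such that
\begin{equation}\label{eq:flux}
\langle w,[H,iS]w\rangle\ge
-\delta\bigl(\|w\|_*^2+\|(H-\lambda)w\|_\Bc^2\bigr)-C_\delta\|\jA^{-1}w\|^2
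\end{equation}
for all $\lambda\in\Ic'$ and all $w\in\Dc(A)\cap\Ran E_{\Ic'}(H)$.
\end{definition}

\begin{theorem}\label{th:global}
Let $H\in\Cc^1(A)$ satisfy \eqref{eq:mourre}. The following are equivalent.
\begin{enumerate}
\item[(i)] The flux condition holds on $\Ic$.
\item[(ii)] The LAP \eqref{eq:lap} and the radiation condition \eqref{eq:rad}
hold on every compact interval $\Ic'\subset\Ic$.
\end{enumerate}
In that case, \eqref{eq:rad} remains true with $\un_{A\ge a}$ in place of
$\un_{A\ge r}$, for any fixed $a\in\R$. Moreover $\jA^{-s}R(z)\jA^{-s}$, for
$s>1/2$, extends to a norm continuous function on $\Ic'_+\cup\Ic'$, and
$\langle f,R(z)g\rangle$ extends continuously to that set for all $f,g\in\Bc$.
\end{theorem}

Local regularity is enough, see Theorem~\ref{th:main}. The following
consequence involves no small constant.

\begin{corollary}\label{co:short}
Let $H\in\Cc^1(A)$ satisfy \eqref{eq:mourre}. Suppose that, for some $C\ge0$,
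\begin{equation}\label{eq:short}
\langle w,[H,iS]w\rangle\ge-C\|w\|_*^2,\qquad w\in\Ran E_\Ic(H).
\end{equation}
Then {\rm (i)}, {\rm (ii)} and the further conclusions of
Theorem~\ref{th:global} hold.
\end{corollary}

Local $\Cc^{1,1}(A)$ regularity implies \eqref{eq:short}
(Theorem~\ref{th:c11}). Hence our main result contains that of \cite{gj1} and
the versions of the LAP quoted above from \cite{abg,s,k}. We do not discuss the
H\"older estimates that these works obtain from higher regularity. The
inclusion is strict, because the flux sees only the part of $H$ that connects
$\Ran P_+$ with $\Ran P_-$. In Subsection~\ref{s:rough},
Corollary~\ref{co:short} is applied to an operator such that
$\varphi(H)\notin\Cc^1_{\rm u}(A)$ for every nonzero $\varphi\in\Cc_c^\infty(\R)$.

One would like to drop \eqref{eq:rad} from (ii), or at least to characterize
the LAP alone by some other property of the commutators of $H$ with functions
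of $A$. Neither is possible.

\begin{theorem}\label{th:neg}
There are a self-adjoint $A$, a self-adjoint $H\in\Cc^1(A)$ with $[H,iA]\ge3/4$,
and a real $\psi\in\Cc_c^\infty(\R)$ such that, on $\Ic'=[-1/2,1/2]$,
\begin{enumerate}
\item $H$ satisfies \eqref{eq:lap} but not \eqref{eq:rad};
\item $H+\psi(A)$ satisfies \eqref{eq:laps} for no $s$.
\end{enumerate}
\end{theorem}

The paper is organized as follows. Section~\ref{s:approach} contains the main
result and the identities behind it. The proof occupies Section~\ref{s:proof}.
Section~\ref{s:cons} treats the class $\Cc^{1,1}(A)$ and the reduced resolvent
near embedded eigenvalues. The examples, including Theorem~\ref{th:neg}, are in
Section~\ref{s:ex}. The commutator estimates are proved in Appendix~\ref{s:app}.

\section{A flux approach to the LAP}\label{s:approach}

\subsection{Notation and elementary estimates}

The letter $C$ denotes constants that are independent of the vectors, of the
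spectral parameter, of the indices and of the auxiliary parameters
$\mu,\nu,\rho,r,L,\delta$, unless a subscript says otherwise. We have
\[
\|u\|_*\le\|u\|\le\|u\|_\Bc\le C_s\|\jA^su\|\quad(s>1/2),\qquad
|\langle u,f\rangle|\le\|u\|_*\|f\|_\Bc .
\]
A bounded function of $A$ acts on $\Bc$ and $\Bc^*$ with norm at most its
supremum. Separating large and small $|A|$, we get, for every $\delta>0$,
\begin{equation}\label{eq:interp}
\|f\|\le\delta\|f\|_\Bc+C_\delta\|\jA^{-1}f\| .
\end{equation}
For $\mu\ge1$ and $u\in\Hr$ we define a cut-off, the mass of $u$ at scale $\mu$,
and its maximal function:
\[
Z_\mu=(1+|A|/\mu)^{-1},\qquad m_\mu(u)=\mu^{-1/2}\|Z_\mu u\|,\qquad
M_\mu(u)=\sup_{\nu\ge\mu}m_\nu(u).
\]
The spectral theorem gives
\begin{equation}\label{eq:shell}
\|\pi_jZ_\mu\|\le\min(1,2^{1-j}\mu),\qquad
\|\pi_j(1-Z_\mu)\|\le\min(1,2^j/\mu).
\end{equation}
Thus $\sum_j2^{j/2}\|\pi_jZ_\mu\|\le C\mu^{1/2}$, and therefore
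\begin{equation}\label{eq:Z}
\|Z_\mu f\|_\Bc\le C\mu^{1/2}\|f\|,\qquad M_\mu(u)\le C\|u\|_* .
\end{equation}

\begin{lemma}\label{l:mass}
We have $2^{-j/2}\|\pi_ju\|\le2m_{2^j}(u)$ for all $j$, and
\begin{gather*}
\|u\|_*\le2\mu^{1/2}M_\mu(u),\qquad \|(1-Z_\mu)u\|_*\le2M_\mu(u),\\
\|\jA^{-1}(1-Z_\mu)u\|\le\mu^{-1/2}m_\mu(u).
\end{gather*}
\end{lemma}
\begin{proof}
If $\nu\ge2^j$, then $\|\pi_ju\|\le2\|Z_\nu u\|$. The choices $\nu=2^j$ and
$\nu=\max(2^j,\mu)$ give the first two bounds. The first bound gives the third
one on the shells with $2^j\ge\mu$. The other shells, and the last bound, are
handled by the identity $1-Z_\mu=\mu^{-1}|A|Z_\mu$.
\end{proof}

A bounded $X$ lies in $\Cc^1(A)$ exactly when it preserves $\Dc(A)$ and $XA-AX$
extends to a bounded operator \cite[Section~6.2]{abg}. We shall use this
regularity through the next lemma, which is proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:comm}
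Let $X\in\Cc^1(A)$ be bounded and self-adjoint.
\begin{enumerate}
\item $X$ is bounded for each of the norms $\|\cdot\|_\Bc$, $\|\cdot\|_*$,
$\|\jA^{\pm1}\cdot\|$.
\item $\|\pi_j[X,S]\|=\|[X,S]\pi_j\|\le C2^{-j}$, and
\[
\|[X,S]u\|\le C\|u\|_*,\qquad \|[X,S](1-Z_\mu)u\|\le C\mu^{-1/2}\|u\|_* .
\]
\item If $1\le\nu\le\mu$ and $Z=Z_\mu P_-+Z_\nu P_+$, then
\[
\|\pi_j[X,Z]u\|\le \frac C\nu\|\pi_jZ_\mu\|\,\|Z_\mu u\|,\qquad
\|[X,Z]u\|_\Bc\le C\,\frac\mu\nu\,m_\mu(u).
\]
\end{enumerate}
\end{lemma}

\subsection{The main result under local regularity}\label{s:local}

We localize in energy as in \cite{s,gj1}. Until the end of
Section~\ref{s:cons}, $\Ic$ is a bounded open interval, $\Ic''$ is an open
interval containing $\overline\Ic$, and $H$ is locally of class $\Cc^1(A)$ on
$\Ic''$. We fix a real $\tau\in\Cc_c^\infty(\Ic'')$ with $\tau=1$ on $\Ic$ and set
\[
T=H\tau(H),\qquad B=[T,iA],\qquad J=[T,iS],\qquad
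\Phi(w)=\langle w,Jw\rangle=2\im\langle Sw,Tw\rangle .
\]
The operators $T$, $B$, $J$ are bounded and self-adjoint, and $\Phi$ coincides
with the flux on $\Ran E_\Ic(H)$.

\begin{theorem}\label{th:main}
In this setting, suppose that
\begin{equation}\label{eq:mloc}
E_\Ic(H)BE_\Ic(H)\ge cE_\Ic(H),\qquad c>0 .
\end{equation}
Then statements {\rm (i)} and {\rm (ii)} of Theorem~\ref{th:global} are
equivalent, and they imply the further conclusions of that theorem.
\end{theorem}

The proof is given in Subsection~\ref{s:assemble}. We first deduce the global
statements.

\begin{proof}[Proof of Theorem~\ref{th:global}]
If $H\in\Cc^1(A)$, then $\varphi(H)\in\Cc^1(A)$ for all
$\varphi\in\Cc_c^\infty(\R)$ \cite[Theorem~6.2.5]{abg}. The vectors
$v=\varphi(H)f$, with $\varphi\in\Cc_c^\infty(\Ic)$ and $f\in\Dc(A)$, are dense in
$\Ran E_\Ic(H)$. On them, the quadratic forms of $[H,iA]$ and $B$ both equal
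$2\im\langle Av,Hv\rangle$. So \eqref{eq:mourre} gives \eqref{eq:mloc}.
\end{proof}

Corollary~\ref{co:short} and its local version follow from the next result.

\begin{proposition}\label{p:short}
The bound \eqref{eq:short} implies the flux condition on $\Ic$.
\end{proposition}
\begin{proof}
Fix $\Ic'$ and $\delta$. Take a real $\theta\in\Cc_c^\infty(\Ic)$ with $\theta=1$
on $\Ic'$, and let $W=\theta(H)J\theta(H)$. By \eqref{eq:short} and
Lemma~\ref{l:comm},
\begin{equation}\label{eq:W}
\langle u,Wu\rangle\ge-C\|u\|_*^2,\qquad \|Wu\|\le C\|u\|_*,\qquad u\in\Hr .
\end{equation}
We claim that there is $r$ such that $\langle u,Wu\rangle\ge-\delta\|u\|_*^2$
whenever $u=\un_{|A|\ge r}u$. Suppose not. A vector that violates this
inequality still does so after truncation to sufficiently many shells
$\Ran\pi_j$. Hence there are $u_1,u_2,\dots$, carried by pairwise disjoint
finite sets of shells, with $\|u_k\|_*=1$ and $\langle u_k,Wu_k\rangle<-\delta$.
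Every sum $u=\sum_{k\le n}\pm u_k$ has $\|u\|_*=1$, and the average of
$\langle u,Wu\rangle$ over the signs is less than $-n\delta$. For large $n$ this
contradicts \eqref{eq:W}.

Now let $w\in\Ran E_{\Ic'}(H)$ and $u=\un_{|A|\ge r}w$. Then
\begin{align*}
\Phi(w)&=\langle u,Wu\rangle+\re\langle W(w+u),w-u\rangle\\
&\ge-\delta\|w\|_*^2-C_r\|w\|_*\|\jA^{-1}w\|
\ge-2\delta\|w\|_*^2-C_\delta\|\jA^{-1}w\|^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Two Virial-like identities}

Our multiplier is
\[
F_\mu=A(\mu+|A|)^{-1}=\mu^{-1}AZ_\mu=S(1-Z_\mu).
\]
Its commutator with $T$ can be computed without any remainder.

\begin{proposition}\label{p:virial}
Let $u\in\Hr$, $\mu\ge1$ and $v=Z_\mu u$. Then
\begin{align}
2\im\langle F_\mu u,Tu\rangle&=\mu^{-1}\langle v,Bv\rangle+\Phi(u-v),
\label{eq:vir1}\\
2\im\langle P_-F_\mu u,Tu\rangle&=\mu^{-1}\langle P_-v,BP_-v\rangle
+\tfrac12\Phi(u-P_-v).\label{eq:vir2}
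\end{align}
\end{proposition}
\begin{proof}
Put $w=u-v$. We have $v\in\Dc(A)$ and $F_\mu u=\mu^{-1}Av=Sw$. Hence
\[
\langle F_\mu u,Tu\rangle=\mu^{-1}\langle Av,Tv\rangle+\langle Sw,Tw\rangle,
\]
and \eqref{eq:vir1} follows by taking imaginary parts. Put $y=u-P_-v$. Then
$P_-F_\mu u=\mu^{-1}AP_-v=\frac12(S-1)y$. Since $\langle y,Ty\rangle$ is real,
the same computation gives \eqref{eq:vir2}.
\end{proof}

\subsection{Outline of the proof and interpretation}

Let $u$ solve $(T-z)u=g$ and have energy in $\Ic$. The left side of
\eqref{eq:vir1} is bounded above in terms of $g$. By the Mourre estimate, the
first term on the right controls the mass of $u$ at scale $\mu$. The second term
is the flux carried by the part of $u$ with $|A|\gtrsim\mu$. It is negative when
$T$ sends mass from large positive to large negative values of $A$, from where
the mass drifts through $A=0$ again. The flux condition makes this backflow
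small for large $\mu$, and the LAP follows. Identity \eqref{eq:vir2} measures the
mass on the side $A<0$ only, and gives the radiation condition.

Several ingredients come from earlier work. Commuting with bounded functions
of $A$ is the idea of \cite{gj1}, and the treatment of $\im z$ by a multiplier of
fixed sign is that of \cite{ge}. Scale dependent multipliers are a standard way
to reach Besov bounds, see for instance \cite{is}. On $[0,\infty)$, the
functions $t/(\mu+t)$ are the building blocks of L\"owner's operator monotone
functions, a class used in Mourre theory in \cite{gm}. Exact commutator
formulas for $\tanh(A/\mu)$, under dilation analyticity, appear in \cite{so}.
What we add is the splitting \eqref{eq:vir1}, which shows that the whole error
is a flux.

\section{Proof of the characterization}\label{s:proof}

In order to cover the reduced resolvent later, we allow a projection in the
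Mourre estimate. Let $\Pi$ be an orthogonal projection of finite rank that
commutes with $H$ and has its range in $\Bc$. In particular
$\|\Pi u\|\le C\|u\|_*$. In Subsections~\ref{s:complex}--\ref{s:bv} we assume the
flux condition on $\Ic$ and
\begin{equation}\label{eq:mproj}
EBE\ge cE,\qquad E=E_\Ic(H)(1-\Pi),\quad c>0 .
\end{equation}
For Theorem~\ref{th:main} one takes $\Pi=0$.

Fix a compact interval $\Ic'\subset\Ic$ and
$\theta_0,\theta\in\Cc_c^\infty(\Ic;[0,1])$, with $\theta_0=1$ near $\Ic'$ and
$\theta=1$ on $\supp\theta_0$. Set
\[
Q=1-\theta(H),\qquad G(z)=R(z)\theta_0(H)(1-\Pi),\qquad
\Omega=\{z\in\Ic'_+:\im z\le1\}.
\]
Since $B$ is bounded and $\|(1-E)v\|^2\le\|Qv\|^2+\|\Pi v\|^2$, we infer from
\eqref{eq:mproj} that, with $c_0=c/2$,
\begin{equation}\label{eq:M}
\langle v,Bv\rangle\ge c_0\|v\|^2-C\bigl(\|Qv\|^2+\|\Pi v\|^2\bigr),
\qquad v\in\Hr .
\end{equation}
For $z\in\C$ and $u\in\Hr$ we define, with values in $[0,\infty]$,
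\[
D_z(u)=\|(T-z)u\|_\Bc+\|Qu\|_\Bc,\qquad N_z(u)=\|u\|_*+D_z(u).
\]
Lemma~\ref{l:comm}(3), applied to $T$ and $Q$, gives for $Z$ as in that lemma
\begin{gather}
D_z(Zu)\le\|Z(T-z)u\|_\Bc+\|ZQu\|_\Bc+C\frac\mu\nu m_\mu(u),\label{eq:D1}\\
D_z(Zu)+D_z((1-Z)u)\le C\Bigl(D_z(u)+\frac\mu\nu m_\mu(u)\Bigr).\label{eq:D2}
\end{gather}

\subsection{Proof of Theorem \ref{th:main}}\label{s:assemble}

Assume (i) and take $\Pi=0$. The operator $R(z)-G(z)$ is bounded and Lipschitz
in norm on $\Omega$, and $\|R(z)\|\le1$ for $\im z\ge1$. Every bounded $X$
satisfies $\|\un_{A\le-r}X\|_{\BB}\le r^{-1/2}\|X\|$. So it suffices to consider
$G(z)$ on $\Omega$. Corollary~\ref{co:apriori} below gives \eqref{eq:lap},
Proposition~\ref{p:rad} gives both forms of \eqref{eq:rad}, and
Proposition~\ref{p:bv} gives the norm continuous extension. The extension of
$\langle f,R(z)g\rangle$ then follows from \eqref{eq:lap} and the density of
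$\Dc(A)$ in $\Bc$. The implication (ii)$\Rightarrow$(i) is
Proposition~\ref{p:nec}. \qed

\subsection{The flux at complex energies}\label{s:complex}

We first extend \eqref{eq:flux} to all vectors and to non-real energies.

\begin{lemma}\label{l:flux}
For every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{eq:fluxz}
\Phi(w)\ge-\delta N_z(w)^2-C_\delta\|\jA^{-1}w\|^2,
\qquad z\in\Omega,\ w\in\Hr .
\end{equation}
\end{lemma}
\begin{proof}
We begin by proving \eqref{eq:fluxz} for real $z=\lambda\in\Ic'$ and
$w\in\Dc(A)$. Let $w'=\theta(H)w\in\Dc(A)$. Since
$(H-\lambda)w'=\theta(H)(T-\lambda)w$, Lemma~\ref{l:comm}(1) gives
\[
\|w'\|_*+\|(H-\lambda)w'\|_\Bc\le CN_\lambda(w),\qquad
\|\jA^{-1}w'\|\le C\|\jA^{-1}w\| .
\]
By Lemma~\ref{l:comm}(2) and \eqref{eq:interp},
\[
|\Phi(w)-\Phi(w')|\le\|J(w+w')\|\,\|Qw\|
\le C\|w\|_*\bigl(\delta\|Qw\|_\Bc+C_\delta\|\jA^{-1}w\|\bigr).
\]
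We apply \eqref{eq:flux} to $w'$, on a compact subinterval of $\Ic$ containing
$\supp\theta$. This yields \eqref{eq:fluxz} with $C\delta$ in place of $\delta$,
which is enough since $\delta$ is arbitrary.

Now let $z=\lambda+i\eps\in\Omega$ and $N=N_z(w)<\infty$. Then
$\eps\|w\|^2=-\im\langle w,(T-z)w\rangle\le N^2$. Let $L\ge1$ and $\rho=L/\eps$.
By Lemma~\ref{l:comm}(2),
\[
|\Phi(w)-\Phi(Z_\rho w)|\le2\|w\|\,\|J(1-Z_\rho)w\|
\le C\rho^{-1/2}\|w\|\,\|w\|_*\le CL^{-1/2}N^2 .
\]
By \eqref{eq:D2} and \eqref{eq:Z},
\[
N_\lambda(Z_\rho w)\le N_z(Z_\rho w)+\eps\|Z_\rho w\|_\Bc
\le CN+C\eps\rho^{1/2}\|w\|\le CL^{1/2}N .
\]
The real case applies to $Z_\rho w\in\Dc(A)$ and gives, for every $\delta'>0$,
\[
\Phi(w)\ge-C(L^{-1/2}+\delta'L)N^2-C_{\delta'}\|\jA^{-1}w\|^2 .
\]
We choose $L$ large and then $\delta'$ small.
\end{proof}

\subsection{An estimate at large scales}

\begin{proposition}\label{p:key}
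There is a nonincreasing function $\eta$ on $[1,\infty)$, tending to $0$, such
that, for $z\in\Omega$, $\mu\ge1$ and $u\in\Hr$ with $D_z(u)<\infty$,
\[
c_0\,m_\mu(u)^2\le2|\langle(1-F_\mu)u,(T-z)u\rangle|
+\eta(\mu)\bigl(M_\mu(u)+D_z(u)+\|\Pi u\|\bigr)^2 .
\]
\end{proposition}
\begin{proof}
Since $\langle u,Tu\rangle$ is real, $F_\mu\le1$ and $\im z>0$,
\[
\im\langle F_\mu u,Tu\rangle=\im\langle(F_\mu-1)u,Tu\rangle
\le\im\langle(F_\mu-1)u,(T-z)u\rangle .
\]
Let $v=Z_\mu u$, $w=u-v$ and $\Lambda=M_\mu(u)+D_z(u)+\|\Pi u\|$. By
Lemma~\ref{l:mass} and \eqref{eq:D2},
\begin{gather*}
\|Qv\|+N_z(w)\le C\Lambda,\qquad \|\jA^{-1}w\|\le\mu^{-1/2}\Lambda,\\
\|\Pi v\|\le\|\Pi u\|+C\|w\|_*\le C\Lambda .
\end{gather*}
By \eqref{eq:M} and \eqref{eq:fluxz}, the right side of \eqref{eq:vir1} is
therefore at least
\[
c_0\,m_\mu(u)^2-C\bigl(\delta+(1+C_\delta)\mu^{-1}\bigr)\Lambda^2 .
\]
We let $\eta(\mu)$ be the infimum over $\delta>0$ of
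$C(\delta+(1+C_\delta)\mu^{-1})$.
\end{proof}

\begin{corollary}\label{co:apriori}
For $z\in\Omega$, $u\in\Hr$ and $f\in\Bc$,
\begin{equation}\label{eq:apriori}
\|u\|_*\le C\bigl(D_z(u)+\|\Pi u\|\bigr),\qquad N_z(G(z)f)\le C\|f\|_\Bc .
\end{equation}
\end{corollary}
\begin{proof}
Fix $\mu_0$ with $\eta(\mu_0)\le c_0/4$. Let $D=D_z(u)+\|\Pi u\|$, which we may
assume finite, and $M=M_{\mu_0}(u)\le\|u\|$. Taking the supremum over
$\mu\ge\mu_0$ in Proposition~\ref{p:key}, we get
\[
c_0M^2\le4\|u\|_*D+\frac{c_0}2(M^2+D^2).
\]
As $\|u\|_*\le2\mu_0^{1/2}M$, it follows that $M\le CD$, and then
$\|u\|_*\le CD$. For $u=G(z)f$ we have $Qu=\Pi u=0$ and
$(T-z)u=\theta_0(H)(1-\Pi)f$, so $D\le C\|f\|_\Bc$.
\end{proof}

\subsection{Absence of incoming mass}

\begin{proposition}\label{p:rad}
For every $a\in\R$,
\[
\lim_{r\to\infty}\ \sup_{z\in\Omega}\|\un_{A\le-r}G(z)\un_{A\ge a}\|_{\BB}=0 .
\]
\end{proposition}
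\begin{proof}
Let $f=\un_{A\ge a}f$ with $\|f\|_\Bc\le1$, and let $u=G(z)f$. Then $N_z(u)\le C$.
By the first bound of Lemma~\ref{l:mass},
$\|\un_{A\le-r}u\|_*\le2M_r(P_-u)$. So we must show that $m_\mu(P_-u)\to0$ as
$\mu\to\infty$, uniformly in $z$ and $f$. We estimate the three terms of
\eqref{eq:vir2}, with $v=Z_\mu u$.

Let $g=(T-z)u=\theta_0(H)f-\theta_0(H)\Pi f$. Since $P_-F_\mu\le0$, the left side
of \eqref{eq:vir2} is at most $2\|u\|_*\|(1-Z_\mu)P_-g\|_\Bc$. We have
$2P_-\theta_0(H)P_+=P_-[\theta_0(H),S]$ and $\|\jA P_-f\|\le C_a$. Thus
Lemma~\ref{l:comm}(1) and (2) give $\|\pi_jP_-\theta_0(H)f\|\le C_a2^{-j}$. By
\eqref{eq:shell},
\[
\|(1-Z_\mu)P_-g\|_\Bc\le
C_a\mu^{-1/2}+\|(1-Z_\mu)\theta_0(H)\Pi\|_{\Hr\to\Bc}=:\beta(\mu).
\]
Here $\beta(\mu)\to0$, because $\Pi$ has finite rank and $Z_\mu\to1$ strongly in
$\Bc$.

Next, $\|QP_-v\|\le\|Qv\|+\|[Q,S]v\|\le C$ and $\|\Pi P_-v\|\le C$. So
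\eqref{eq:M} gives
\[
\mu^{-1}\langle P_-v,BP_-v\rangle\ge c_0\,m_\mu(P_-u)^2-C\mu^{-1}.
\]

It remains to bound $\Phi(y)$ from below, where $y=u-P_-v$. Let $1\le L\le\mu$,
$\nu=\mu/L$ and $y'=y-Z_\nu P_+u$. Since $P_+JP_+=0$, we obtain from \eqref{eq:Z}
and Lemma~\ref{l:comm}(2)
\[
|\Phi(y)-\Phi(y')|\le2\|Z_\nu P_+u\|\,\|J(1-Z_\mu)P_-u\|
\le C\nu^{1/2}\mu^{-1/2}=CL^{-1/2}.
\]
Now $y'=(1-Z)u$ with $Z=Z_\mu P_-+Z_\nu P_+$. By \eqref{eq:D2}, $N_z(y')\le CL$.
As $0\le1-Z\le1-Z_\nu$, Lemma~\ref{l:mass} gives $\|\jA^{-1}y'\|\le C\nu^{-1/2}$.
We apply \eqref{eq:fluxz} to $y'$ and collect the terms:
\[
c_0\,m_\mu(P_-u)^2\le
C\bigl(\beta(\mu)+\mu^{-1}+L^{-1/2}+\delta L^2+C_\delta L\mu^{-1}\bigr).
\]
We conclude by letting $\mu\to\infty$, then $\delta\to0$, then $L\to\infty$.
\end{proof}

\subsection{Boundary values}\label{s:bv}

\begin{proposition}\label{p:bv}
For $s>1/2$, the map $z\mapsto\jA^{-s}G(z)\jA^{-s}$ is uniformly norm continuous
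on $\Omega$.
\end{proposition}
\begin{proof}
Let $z_n,z_n'\in\Omega$ with $|z_n-z_n'|\to0$, let $\|h_n\|\le1$, and put
\[
d_n=(G(z_n)-G(z_n'))\jA^{-s}h_n .
\]
We have to show that $\jA^{-s}d_n\to0$. Note that $Qd_n=\Pi d_n=0$ and
$(T-z_n)d_n=(z_n-z_n')G(z_n')\jA^{-s}h_n$. By \eqref{eq:apriori},
\[
\|d_n\|_*\le C,\qquad \|(T-z_n)d_n\|_*\le C|z_n-z_n'| .
\]
Since $\|\un_{A<a}\jA^{-s}\|_{\Hr\to\Bc}\to0$ as $a\to-\infty$,
Proposition~\ref{p:rad} and \eqref{eq:apriori} give
\begin{equation}\label{eq:dn}
\lim_{r\to\infty}\sup_n\|\un_{A\le-r}d_n\|_*=0 .
\end{equation}

Choose $\rho_n\ge1$ with $\rho_n\to\infty$ and $\rho_n|z_n-z_n'|\to0$. Set
$u_n=Z_{\rho_n}^2d_n$ and $g_n=(T-z_n)u_n$. Then
\[
g_n=Z_{\rho_n}^2(T-z_n)d_n+[T,Z_{\rho_n}^2]d_n,\qquad
Qu_n=[Q,Z_{\rho_n}^2]d_n .
\]
The first term of $g_n$ tends to $0$ in $\Bc$, by \eqref{eq:Z}. By
Lemma~\ref{l:comm}(3), the two commutator terms are bounded in $\Bc$, and their
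components in each $\Ran\pi_j$ are $O(\rho_n^{-1/2})$. So they tend to $0$ in
$\Hr$. We have shown that
\[
N_{z_n}(u_n)\le C,\qquad \|g_n\|+\|Qu_n\|\to0 .
\]

Fix $\mu\ge1$. Since $1-F_\mu=2P_-+SZ_\mu$, we have for all $r\ge1$
\[
|\langle(1-F_\mu)u_n,g_n\rangle|\le
2\|\un_{A\le-r}d_n\|_*\|g_n\|_\Bc+C(r^{1/2}+\mu^{1/2})\|g_n\| .
\]
By \eqref{eq:dn}, the left side tends to $0$. Proposition~\ref{p:key} then gives
$\limsup_nm_\mu(u_n)\le C\eta(\mu)^{1/2}$. We apply \eqref{eq:apriori} to
$Z_\mu u_n$ and use \eqref{eq:D1} and \eqref{eq:Z}. This yields
\[
\limsup_n\|Z_\mu u_n\|_*\le C\eta(\mu)^{1/2}+C\limsup_n\|\Pi Z_\mu u_n\| .
\]
For $\rho_n\ge\mu$ we have $0\le1-Z_\mu Z_{\rho_n}^2\le3(1-Z_\mu)$. Hence
$d_n-Z_\mu u_n=(1-Z_\mu)e_n$ with $\|e_n\|_*\le C$. By duality and $\Pi d_n=0$,
\[
\|\Pi Z_\mu u_n\|+\|\jA^{-s}(d_n-Z_\mu u_n)\|\le C\gamma(\mu),
\]
where
$\gamma(\mu)=\|(1-Z_\mu)\Pi\|_{\Hr\to\Bc}+\|(1-Z_\mu)\jA^{-s}\|_{\Hr\to\Bc}$.
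Altogether,
\[
\limsup_n\|\jA^{-s}d_n\|\le C\bigl(\eta(\mu)^{1/2}+\gamma(\mu)\bigr),
\]
and the right side tends to $0$ as $\mu\to\infty$.
\end{proof}

\subsection{Necessity of the flux condition}

The next lemma holds for any self-adjoint $H$ and $A$.

\begin{lemma}\label{l:nec}
Suppose that $\lambda\in\R$ is not an eigenvalue of $H$. Let $w\in\Dc(H)$,
$g=(H-\lambda)w$ and $g_\pm=P_\pm g$. Then
\[
\langle w,[H,iS]w\rangle\ge
-4\sup_{\eps>0}|\langle g_-,R(\lambda+i\eps)g_+\rangle| .
\]
\end{lemma}
\begin{proof}
Write $R_\eps=R(\lambda+i\eps)$. By the spectral theorem, $R_\eps g$ and
$R_\eps^*g$ both tend to $w$ as $\eps\downarrow0$. Hence
\begin{align*}
\im\langle Sw,Hw\rangle&=\im\langle w,g_+\rangle+\im\langle g_-,w\rangle
=\lim_{\eps\downarrow0}
\im\bigl(\langle g,R_\eps g_+\rangle+\langle g_-,R_\eps g\rangle\bigr)\\
&=\lim_{\eps\downarrow0}\im\bigl(\langle g_+,R_\eps g_+\rangle
+\langle g_-,R_\eps g_-\rangle+2\langle g_-,R_\eps g_+\rangle\bigr).
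\end{align*}
The first two terms have nonnegative imaginary parts.
\end{proof}

\begin{proposition}\label{p:nec}
In the setting of Subsection~\ref{s:local}, {\rm (ii)} implies {\rm (i)}.
\end{proposition}
\begin{proof}
Since $\Bc$ is dense in $\Hr$, \eqref{eq:lap} excludes eigenvalues in $\Ic'$. Let
$\lambda$ and $w$ be as in Definition~\ref{d:flux}, so that
$g=(T-\lambda)w\in\Dc(A)$. Choose $r$ such that the supremum in \eqref{eq:rad} is
at most $\delta$. By \eqref{eq:lap},
\[
|\langle g_-,R(\lambda+i\eps)g_+\rangle|
\le\delta\|g\|_\Bc^2+C\|g\|_\Bc\|\un_{|A|<r}g\|_\Bc
\le2\delta\|g\|_\Bc^2+C_\delta\|\jA^{-1}g\|^2 .
\]
By Lemma~\ref{l:comm}(1), $\|\jA^{-1}g\|\le C\|\jA^{-1}w\|$. Now
Lemma~\ref{l:nec} gives \eqref{eq:flux} with $8\delta$ in place of $\delta$.
\end{proof}

\section{Regular operators and the reduced resolvent}\label{s:cons}

\subsection{The class $\Cc^{1,1}(A)$}

This class is unchanged when a constant is added to $A$. It therefore controls
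the flux through every level of $A$, and we obtain more than \eqref{eq:lap}.
Bounds of the type \eqref{eq:unit} below go back to Mourre \cite{m2}, who used a
second commutator.

\begin{theorem}\label{th:c11}
Let $H$ be locally of class $\Cc^{1,1}(A)$ on $\Ic''$. Then \eqref{eq:short}
holds. If \eqref{eq:mloc} holds too, then so do {\rm (ii)} and the further
conclusions of Theorem~\ref{th:global}, and, for every compact interval
$\Ic'\subset\Ic$,
\begin{equation}\label{eq:unit}
\sup_{z\in\Ic'_+}\ \sup_{k,l\in\Z}
\|\un_{k\le A<k+1}\,R(z)\,\un_{l\le A<l+1}\|<\infty .
\end{equation}
\end{theorem}

By \eqref{eq:unit}, the weight $\jA^{-s}$ in \eqref{eq:laps} may be replaced by
$\chi(A)$, for any Borel function $\chi$ with
$\sum_k\sup_{[k,k+1)}|\chi|^2<\infty$.

\begin{proof}
Let $\kappa$ be an even Schwartz function with integral $1$, whose Fourier
transform is supported in $(-1,1)$. The strong integral
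$T_r=\int r\kappa(rt)T(t)\,dt$ satisfies
$\|T-T_r\|\le\int_0^\infty r|\kappa(rt)|\omega_T(t)\,dt$. Since
$\sum_n4^n|\kappa(2^{n-1}t)|\le Ct^{-2}$, we get
\[
\sum_{n\ge1}2^n\|T-T_{2^{n-1}}\|\le C\int_0^\infty\omega_T(t)t^{-2}dt<\infty .
\]
Let $n=\max(j,k)\ge1$. The function $t\mapsto\pi_jP_+T(t)P_-\pi_k$ is entire, and
its norm is at most $\|T\|e^{-2^{n-1}\im t}$ for $\im t\ge0$. By the
Paley--Wiener theorem its Fourier transform vanishes on $(-2^{n-1},2^{n-1})$.
Hence $\pi_jP_+T_{2^{n-1}}P_-\pi_k=0$, and
\begin{align*}
|\Phi(w)|&\le4\|w\|_*^2\sum_{j,k}2^{(j+k)/2}\|\pi_jP_+TP_-\pi_k\|\\
&\le C\|w\|_*^2\Bigl(\|T\|+\sum_{n\ge1}2^n\|T-T_{2^{n-1}}\|\Bigr).
\end{align*}
This proves \eqref{eq:short}. In view of Proposition~\ref{p:short} and
Theorem~\ref{th:main}, only \eqref{eq:unit} remains. It suffices to prove it for
$G(z)$, with $z\in\Omega$ and $\Pi=0$.

Let $\|\cdot\|_{\Bc,k}$ and $\|\cdot\|_{*,k}$ be the norms built on $A-k$. The
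operators $\bigoplus_{k\in\Z}H$ and $\bigoplus_{k\in\Z}(A-k)$ satisfy the same
hypotheses as $H$ and $A$. We apply \eqref{eq:apriori} to this pair and to a
vector in a single summand. This gives, uniformly in $k$,
\begin{equation}\label{eq:shift}
\|u\|_{*,k}\le C\bigl(\|(T-z)u\|_{\Bc,k}+\|Qu\|_{\Bc,k}\bigr).
\end{equation}
Let $f=\un_{l\le A<l+1}f$, $\|f\|=1$, $u=G(z)f$ and $g=\theta_0(H)f$. Then
$\|\langle A-l\rangle g\|\le C$, so $\|u\|_{*,l}\le C$. This settles the case
$|k-l|\le1$. If $\rho=|k-l|\ge2$, put
\[
Y=(A-k+i\rho)^{-1},\qquad u'=(A-l)Yu=u+(k-l-i\rho)Yu .
\]
For real $t$, $4|t-k+i\rho|$ dominates both $|t-k|+\rho$ and $|t-l|+\rho$. So
\eqref{eq:Z} gives $\|Yh\|_{\Bc,k}\le C\rho^{-1/2}\|h\|$ for $h\in\Hr$, and
$\|Yu\|\le C\rho^{-1/2}$. Therefore the vectors
\begin{align*}
(T-z)u'&=Y(A-l)g-(k-l-i\rho)Y[T,A]Yu,\\
Qu'&=-(k-l-i\rho)Y[Q,A]Yu
\end{align*}
are bounded for $\|\cdot\|_{\Bc,k}$, and \eqref{eq:shift} gives
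$\|u'\|_{*,k}\le C$. Finally $4|t-l|\ge|t-k+i\rho|$ for $t\in[k,k+1)$, so
$\|\un_{k\le A<k+1}u\|\le4\|u'\|_{*,k}\le C$.
\end{proof}

\subsection{The LAP near embedded eigenvalues}

Let $P$ be the orthogonal projection onto the closed span of the eigenvectors of
$H$, and $P^\perp=1-P$. A LAP for $R(z)P^\perp$ is proved in
\cite[Theorem~1.4]{gj1} for eigenvectors in $\Dc(A^2)$, and in \cite{fms} for
eigenvectors in $\Dc(A)$. Both results use two commutators.

\begin{theorem}\label{th:reduced}
In the setting of Subsection~\ref{s:local}, assume that
$E_\Ic(H)BE_\Ic(H)\ge cE_\Ic(H)+K$ with $c>0$ and $K$ compact. Assume that the
flux condition holds on $\Ic$ and that the eigenvectors of $H$ with eigenvalue in
$\Ic$ belong to $\Bc$. Then {\rm (ii)} and the further conclusions of
Theorem~\ref{th:global} hold with $R(z)P^\perp$ in place of $R(z)$.
\end{theorem}
\begin{proof}
Such an eigenvector $f$ is also an eigenvector of $T\in\Cc^1(A)$, so
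$\langle f,Bf\rangle=0$ by the Virial theorem \cite[Proposition~7.2.10]{abg}.
Thus $\langle f,Kf\rangle\le-c\|f\|^2$. As $K$ is compact, $\Pi=PE_\Ic(H)$ has
finite rank. The projection $E_{\Ic_1}(H)P^\perp$ tends strongly to $0$ when the
interval $\Ic_1$ shrinks to a point. Hence each point of $\Ic$ lies in an open
interval $\Ic_1\subset\Ic$ with $\|KE_{\Ic_1}(H)P^\perp\|\le c/2$. On $\Ic_1$ we
have the flux condition and \eqref{eq:mproj} with constant $c/2$. So
Subsections~\ref{s:complex}--\ref{s:bv} apply on $\Ic_1$, and
\[
R(z)P^\perp=G(z)+R(z)(1-\theta_0(H))P^\perp .
\]
As in Subsection~\ref{s:assemble}, the conclusions follow on compact
subintervals of $\Ic_1$. A finite covering of $\Ic'$ ends the proof.
\end{proof}

\section{Two examples}\label{s:ex}

Let $\Hr=L^2(\R)$, let $A$ be the multiplication by $x$, and let $p=-i\,d/dx$. We
take $H=p+V$, where $V\in\Cc^1(A)$ is bounded and self-adjoint. Then
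$H\in\Cc^1(A)$ and, for $w\in\Dc(p)$,
\begin{equation}\label{eq:model}
[H,iA]=1+[V,iA],\qquad
\langle w,[H,iS]w\rangle=2|w(0)|^2+\langle w,[V,iS]w\rangle .
\end{equation}

\subsection{A rough operator that satisfies the LAP}\label{s:rough}

By \eqref{eq:model}, Corollary~\ref{co:short} applies on every bounded open
interval as soon as $\|[V,iA]\|<1$ and $V$ commutes with $S$. For instance, let
$(r_n)_{n\ge2}$ enumerate the rationals and put
\[
h(\xi)=\sum_{n\ge2}2^{-n}e^{-|\xi-r_n|},\qquad V=P_+h(p)P_+ .
\]
The Lipschitz constant of $h$ is at most $1/2$, so $V\in\Cc^1(A)$ and
$\|[V,iA]\|\le1/2$.

\begin{proposition}
For this $V$ and every nonzero $\varphi\in\Cc_c^\infty(\R)$, we have
$\varphi(H)\notin\Cc^1_{\rm u}(A)$.
\end{proposition}
\begin{proof}
The map $\sigma(\xi)=\xi+h(\xi)$ is a homeomorphism of $\R$. As $a\to+\infty$,
$e^{iap}He^{-iap}$ tends to $\sigma(p)$ strongly on $\Dc(p)$. Hence
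$e^{iap}\varphi(H)e^{-iap}$ tends strongly to $\varphi(\sigma(p))$. Conjugating $X$
by $e^{iap}$ does not change $\omega_X$, so, for every $n$,
\[
\omega_{\varphi(H)}(t)\ge
|\varphi(\sigma(r_n+t))+\varphi(\sigma(r_n-t))-2\varphi(\sigma(r_n))| .
\]
The one-sided derivatives of $\sigma$ at $r_n$ exist and differ by $2^{1-n}$.
Thus
\[
\liminf_{t\to0}\omega_{\varphi(H)}(t)/|t|\ge2^{1-n}|\varphi'(\sigma(r_n))| ,
\]
which is positive for some $n$. Norm differentiability would force
$\omega_{\varphi(H)}(t)=o(t)$.
\end{proof}

\subsection{Backflow, and the proof of Theorem \ref{th:neg}}

Let $q$ be a real odd function that vanishes on $(-1,1)$. On $[1,\infty)$, let $q$
be nonincreasing with $0\le q(x)\le1/(8x)$. Write $\check u(x)=u(-x)$ and
\[
V_\pm u=\mp iq\check u,\qquad H_\pm=p+V_\pm .
\]
These are half-line Dirac operators, unfolded to the line. The operators $V_\pm$
are self-adjoint, and
\[
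[V_\pm,iA]u=\mp2xq\check u,\qquad [V_\pm,iS]u=\mp2|q|\check u .
\]
So $[H_\pm,iA]\ge3/4$. If $\int_1^\infty q<\infty$, then
$\sum_{j\ge1}2^jq(2^{j-1})<\infty$ and \eqref{eq:short} holds. From now on we assume
that $\int_1^\infty q=\infty$. The even function
\[
u_0(x)=\exp\Bigl(-\int_0^{|x|}q\Bigr)
\]
then tends to $0$ at infinity, and $u_0'=-qu_0$.

\begin{lemma}\label{l:plus}
If $0\in\Ic'$, then $H_+$ satisfies \eqref{eq:laps} for no $s$.
\end{lemma}
\begin{proof}
Let $u_\eps=e^{-\eps|x|}u_0$ and $f=\un_{[-1,1]}$. Then $H_+u_\eps=i\eps Su_\eps$,
so
\[
|\langle u_\eps,f\rangle|
=|\langle(H_++i\eps)u_\eps,(H_+-i\eps)^{-1}f\rangle|
\le2\eps\|u_\eps\|\,\|(H_+-i\eps)^{-1}f\| .
\]
As $\eps\downarrow0$, the left side tends to $2$ and $\eps\|u_\eps\|^2\to0$. Hence
\[
\im\langle f,(H_+-i\eps)^{-1}f\rangle=\eps\|(H_+-i\eps)^{-1}f\|^2\to\infty .
\qedhere
\]
\end{proof}

Within the family $H_+$, condition \eqref{eq:short} is thus necessary as well as
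sufficient for the LAP near $0$. The other sign behaves differently.

\begin{lemma}\label{l:minus}
On $\Ic'=[-1/2,1/2]$, the operator $H_-$ satisfies \eqref{eq:lap} but not
\eqref{eq:rad}.
\end{lemma}
\begin{proof}
We first show that, for $\lambda\in\Ic'$ and $u\in\Dc(p)$,
\begin{equation}\label{eq:ode}
\|u\|_{L^\infty}\le C\|f\|_{L^1},\qquad f=(H_--\lambda)u .
\end{equation}
Let $a,b$ be the even and odd parts of $u$, and $f_{\rm e},f_{\rm o}$ those of $f$.
On $[0,\infty)$,
\[
a'=qa+i\lambda b+if_{\rm o},\qquad b'=-qb+i\lambda a+if_{\rm e},\qquad b(0)=0,
\]
and $a,b$ tend to $0$ at infinity. Let $x_0=1/(2|\lambda|)\in[1,\infty]$.

Suppose that $\lambda\ne0$. The functions $e=|a|^2+|b|^2$ and $y=2\im(\bar ab)$
satisfy $|y|\le e$. Up to terms bounded by
$Ce^{1/2}(|f_{\rm e}|+|f_{\rm o}|)$, their derivatives are $2q(|a|^2-|b|^2)$ and
$2\lambda(|a|^2-|b|^2)$. On $[x_0,\infty)$ the function $q$ is nonincreasing and at
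most $|\lambda|/4$. So $e'=(q/\lambda)y'$ there, up to a term of the same size. We
integrate from infinity and use the second mean value theorem. With
$e_0=\sup_{[x_0,\infty)}e$, this gives
$e_0\le e_0/2+Ce_0^{1/2}\|f\|_{L^1}$. Thus $e_0\le C\|f\|_{L^1}^2$.

On $[0,x_0)$ we integrate the equation for $a$ backward from $x_0$, and that for
$b$ forward from $0$. Since $q\ge0$, the suprema over this interval satisfy
\[
\sup|a|\le|a(x_0)|+\tfrac12\sup|b|+\|f\|_{L^1},\qquad
\sup|b|\le\tfrac12\sup|a|+\|f\|_{L^1}.
\]
This also holds for $\lambda=0$, with $a(x_0)=0$. We have proved \eqref{eq:ode}.

Now let $f\in\Bc$, $0<\eps\le1$, $u=(H_--\lambda-i\eps)^{-1}f$ and
$\tilde u=e^{-\eps|x|}u$. Then
$(H_--\lambda)\tilde u=e^{-\eps|x|}(f+i\eps(1+S)u)$, and
$\|f\|_{L^1}\le C\|f\|_\Bc$. We treat the shells with $2^j\le1/\eps$ and
$2^j>1/\eps$ separately and apply \eqref{eq:ode} to $\tilde u$:
\[
\|u\|_*\le C\|\tilde u\|_{L^\infty}+\eps^{1/2}\|u\|
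\le C\bigl(\|f\|_\Bc+\eps^{1/2}\|u\|\bigr).
\]
Since $\eps\|u\|^2\le\|u\|_*\|f\|_\Bc$, this proves \eqref{eq:lap}.

Finally, let $r\ge1$ and $r'>2r$. Let $\chi$ be even and continuous, equal to $1$
on $[2r,r']$, to $0$ on $[0,r]\cup[2r',\infty)$, and affine on $[r,2r]$ and
$[r',2r']$. Put $w=\chi Su_0/u_0(2r)$. Then $g=H_-w=-i\chi'Su_0/u_0(2r)$ is
supported in $|x|\ge r$. Since $u_0(r)\le2u_0(2r)$, we have $\|g\|_\Bc\le C$
uniformly in $r$ and $r'$. As $w$ is odd, \eqref{eq:model} gives
\[
\langle w,[H_-,iS]w\rangle=-2\int_\R|q||w|^2
\le-2\Bigl(1-\frac{u_0(r')^2}{u_0(2r)^2}\Bigr)\le-1
\]
for large $r'$. By \eqref{eq:lap}, $0$ is not an eigenvalue of $H_-$. So
Lemma~\ref{l:nec} shows that the supremum in \eqref{eq:rad} is bounded below by a
positive constant independent of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:neg}]
Let $\phi$ be real and smooth, with $\phi=0$ on $(-\infty,-1]$ and $\phi=\pi$ on
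$[1,\infty)$. Then $e^{i(\phi(-x)-\phi(x))}=-1$ on $\supp q$, so
\[
e^{-i\phi(A)}H_+e^{i\phi(A)}=H_-+\phi'(A).
\]
We take $H=H_-$ and $\psi=\phi'$, and apply Lemmas~\ref{l:plus}
and~\ref{l:minus}.
\end{proof}

\appendix
\section{Commutator estimates}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{l:comm}]
Let $U,U'\subset\R$ be bounded Borel sets with $d=\inf U-\sup U'>0$. Then
\[
\un_U(A)X\un_{U'}(A)=\int_0^\infty\un_U(A)e^{-tA}[A,X]e^{tA}\un_{U'}(A)\,dt ,
\]
so this operator and its adjoint have norm at most $\|[X,A]\|/d$. It follows
that
\begin{equation}\label{eq:off}
\|\pi_jP_\pm XP_\mp\|\le C2^{-j},\qquad
\|\pi_jX\pi_k\|\le C2^{-\max(j,k)}\quad\text{if }|j-k|\ge2 .
\end{equation}

(1) By \eqref{eq:off}, $\sum_j2^{j/2}\|\pi_jX\pi_k\|\le C2^{k/2}$. So $X$ is bounded
on $\Bc$. It is bounded on $\Dc(A)$ because $[X,A]$ is bounded. The two other
bounds follow by duality.

(2) Since $[X,S]=2(P_-XP_+-P_+XP_-)$ is skew-adjoint, the first claim follows
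from \eqref{eq:off}. For the other two we sum over the shells and use
$\|\pi_ju\|\le2^{j/2}\|u\|_*$ and \eqref{eq:shell}.

(3) On $\Dc(A)$ we have $[X,|A|]=[X,A]S+A[X,S]$. By (2), the operators
$\pi_j[X,|A|]$ are therefore bounded uniformly in $j$. Now
$Z^{-1}=1+\alpha_+|A|+\alpha_-A$, where
$\alpha_\pm=(\nu^{-1}\pm\mu^{-1})/2\in[0,\nu^{-1}]$. Since $X$ preserves
$\Dc(A)=\Ran Z$,
\[
\pi_j[X,Z]=-\pi_jZ\,\pi_j\bigl(\alpha_+[X,|A|]+\alpha_-[X,A]\bigr)Z .
\]
The operators $Z$ and $Z_\mu$ are functions of $A$ with $0\le Z\le Z_\mu$. This
gives the first bound. The second one follows from
$\sum_j2^{j/2}\|\pi_jZ_\mu\|\le C\mu^{1/2}$.
\end{proof}

\end{document}
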